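\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\makeatletter
\def\section{\@startsection{section}{1}%
  \z@{1.1\linespacing\@plus\linespacing}{.8\linespacing}%
  {\normalfont\Large\scshape\centering}}
\makeatother

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{Defsnot}[prop]{Definitions and notation}
\newtheorem{examples}[prop]{Examples}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eroman}{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gvp}{\varphi}
\newcommand{\gr}{\rho}
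\newcommand{\gs}{\sigma}
\newcommand{\gt}{\tau}
\newcommand{\half}{\frac12}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\gen}[1]{\langle\langle #1\rangle\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Alt}{Alt}
\numberwithin{equation}{section}

\begin{document}
\title[Primitive axial algebras of alternative type]
{Classification of simple primitive axial algebras of alternative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{axis, fusion rules, alternative algebra, Matsuo algebra, Miyamoto automorphism}
\subjclass[2020]{Primary: 17A60, 17D05; Secondary: 17A20, 17A36, 51A50}

\begin{abstract}
The eigenvalues of an axis in a noncommutative algebra come in pairs, one left and one right. Rowen and Segev described the primitive axial algebras in which each axis has one pair besides $(0,0)$ and $(1,1)$. None of the noncommutative ones is simple.

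We admit two pairs $(\gl,\gd)$ and $(\gd,\gl)$, with the $\zz_3$-grading found in the Peirce decomposition of an alternative algebra. Over a field of characteristic $\ne2,3$ containing the cube roots of unity, we classify all simple algebras generated by such axes, with no finiteness assumption. They are mutations of finitary matrix algebras and of the split octonions, together with two new families, attached to symplectic spaces over $\ff_3$ and to unitary spaces over $\ff_4$. For axes of one type with $\gl+\gd\ne1$ simplicity is not needed, and $n$ axes generate an algebra of dimension at most $4^{n-1}$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The commutative primitive axial algebras of Jordan type $\eta$ come from two sources, Jordan algebras and the Matsuo algebras of $3$-transposition groups \cite{Ma}. Hall, Rehren and Shpectorov \cite{HRS} proved that for $\eta\ne\half$ only quotients of Matsuo algebras occur; for $\eta=\half$ see \cite{GSS,De}. Rowen and Segev \cite{RoSe1,RoSe2} removed the commutativity assumption, and showed that this produces no new simple algebras. In their broader setting \cite{RoSe3,RoSe4} the noncommutative eigenspaces again lie in the radical of the Frobenius form. Here we treat the smallest case in which those eigenspaces can survive modulo the radical, and determine all of its simple algebras. Alternative algebras take the place of Jordan algebras, and groups generated by elements of order $3$ take the place of $3$-transposition groups.

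\begin{Defsnot}\label{not1}$ $
\begin{enumerate}
\item
$\ff$ is a field of characteristic $\ne2,3$ containing a primitive cube root of unity $\go$. Algebras are over $\ff$, and need not be commutative, associative, unital or finite dimensional. We put $L_yx=yx$ and $R_yx=xy$.

\item
For an idempotent $a$ of an algebra $A$, let
\[
A_{\mu,\nu}(a)=\{x\in A: ax=\mu x,\ xa=\nu x\}.
\]
Given $\gl\ne\gd$ in $\ff$, the values $0$ and $1$ being permitted, we write $A_0(a)=A_{0,0}(a)$, $A_+(a)=A_{\gl,\gd}(a)$ and $A_-(a)=A_{\gd,\gl}(a)$.

\item
An idempotent $a\neq 0$ is a {\it primitive axis of alternative type $(\gl,\gd)$}, or just an {\it axis}, if
\begin{equation}\label{dec}
A=\overbrace{\ff a\oplus A_0(a)}^{\text{degree }0}\oplus
\overbrace{A_+(a)}^{\text{degree }1}\oplus\overbrace{A_-(a)}^{\text{degree }-1}
\end{equation}
and this is a $\zz_3$-grading of $A$. No other fusion rule is imposed, and any summand other than $\ff a$ may vanish. The decomposition of $y\in A$ is written
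$y=\gvp_a(y)a+y_0+y_++y_-$.

\item
$\gen X$ is the subalgebra generated by $X$. We call $A$ a {\it primitive axial algebra of alternative type}, or a {\it PAA}, if $A=\gen X$ for a nonempty set $X$ of axes, whose types may vary. It is {\it $n$-generated} if $|X|=n$, and {\it uniform of type $(\gl,\gd)$} if every axis in $X$ has this type. In the uniform case $\chi(A)$ is the set of all axes of $A$ of type $(\gl,\gd)$.

\item
The {\it mutation} $B^{(\gl)}$ of an algebra $B$ is the space $B$ with the product $\gl xy+(1-\gl)yx$, cf.~\cite{Al}. We only use $\gl\ne\half$.

\item
Let $U,U'$ be nonzero spaces with a nondegenerate pairing $U'\times U\to\ff$. The simple associative algebra $U\otimes U'$ with product $(u\otimes f)(v\otimes g)=f(v)\,u\otimes g$ is a {\it finitary matrix algebra}. In finite dimension it is $M_n(\ff)$.
\end{enumerate}
\end{Defsnot}

\begin{remark}\label{why}$ $
\begin{enumerate}\eroman
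\item
A bilinear form is {\it Frobenius} if $(xy,z)=(x,yz)$. A symmetric Frobenius form pairs $A_{\mu,\nu}(a)$ only with $A_{\nu,\mu}(a)$. If the form is nondegenerate, the pair $(\gl,\gd)$ is therefore accompanied by $(\gd,\gl)$.

Suppose that the three parts of \eqref{dec} have distinct degrees $1,g,g^{-1}$ in a grading by some group. Then $A_\pm(a)^2\subseteq A_\mp(a)$ if $g^3=1$, and $A_\pm(a)^2=0$ otherwise. So our definition covers all such gradings.

\item
The Peirce decomposition of an alternative algebra $B$ is $\zz_3$-graded \cite[Chapter III]{Sc}. Thus an idempotent $a\neq0$ with $aBa=\ff a$ is an axis of type $(1,0)$ in $B$, and of type $(\gl,1-\gl)$ in $B^{(\gl)}$. (When $1\in\{\gl,\gd\}$, our primitivity is the weak primitivity of \cite{RoSe3}.)

\item
The uniformly generated noncommutative algebras of \cite{RoSe2} are PAA's. Their generating axes have only one of the spaces $A_\pm(a)$, and its square is zero by \cite[Theorem C(iv)]{RoSe2}.
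\end{enumerate}
\end{remark}

The new examples are built from the following geometries.

\begin{Def}\label{models}
Write $\ff_4=\{0,1,\xi,\xi^2\}$. The forms below are nonzero but may be degenerate, and $\dim V$ may be infinite.
\begin{enumerate}
\item
Let $f$ be an alternating form on an $\ff_3$-space $V$. The {\it symplectic space} $Y(V)$ is the set of $1$-subspaces outside the radical. A point $a=\langle v\rangle$ acts on it by $\gt_a\colon w\mapsto w+f(w,v)v$.
\item
Let $h$ be a Hermitian form on an $\ff_4$-space $V$, linear in the first variable. The {\it unitary space} $Y(V)$ is the set of nonisotropic $1$-subspaces. A point $a=\langle v\rangle$ acts on it by $\gt_a\colon w\mapsto w+\xi^2h(w,v)v$. Its {\it rank} is the rank of $h$.
\item
For $Y$ as in (1) or (2), the algebra $M_{\gl,\gd}(Y)$ has basis $Y$. We put $a^2=a$, and $ab=0$ for distinct orthogonal points $a,b$. For all other pairs,
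\begin{equation}\label{prod}
ab=\frac{\gl+\gd}3\,(a+b)+\frac{\gl\go^2+\gd\go}3\,b^{\gt_a}+\frac{\gl\go+\gd\go^2}3\,b^{\gt_a^{-1}}.
\end{equation}
\end{enumerate}
\end{Def}

Most known axial algebras are graded by $\zz_2$, cf.~\cite[\S2]{GS}. Gradings by other groups, and the automorphisms they induce, are treated in general in \cite{DPSC}, and automorphisms of order $3$ of this kind occur for vertex operator algebras in \cite{Mi}. Noncommutative axial algebras with other fusion rules are constructed in \cite{Go,Cu3}.

\subsection{The structure of the paper}$ $
\medskip

In \S\ref{secMiy} we attach an automorphism of order dividing $3$ to each axis and study pairs of axes. Unless $\gl+\gd=1$, two axes either annihilate each other or are two vertices of a tetrahedron which their automorphisms rotate. The Frobenius form is obtained in \S\ref{secFrob}. In \S\ref{secTet} we axiomatize these configurations as ``tetrahedral spaces,'' the counterpart of Fischer spaces, and in \S\ref{secClass} we classify them.

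The case $\gl+\gd=1$ corresponds to Jordan type $\half$, in that axes can vary continuously. In \S\ref{secOne} we show that continuous and tetrahedral behavior cannot be mixed in a simple algebra which is not a mutation of an alternative algebra. The classification is assembled in \S\ref{secSimple}. Two earlier classification theorems are used: Kleinfeld's, on simple alternative rings, and that of Hall and Cuypers, on symplectic geometries. Each is stated where it is needed.

\subsection{Main results}$ $
\medskip

$\Rad$ denotes the radical of the Frobenius form of Theorem C.
\medskip

{\bf Theorem A} (Theorem~\ref{main})
The simple PAA's are precisely:
\begin{enumerate}\eroman
\item the mutations of the finitary matrix algebras;
\item the mutations of the split octonion algebra;
\item the algebras $M_{\gl,\gd}(Y)/\Rad$, for $Y$ a symplectic space;
\item the algebras $M_{\gl,\gd}(Y)/\Rad$, for $Y$ a unitary space of rank $\ne2$.
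\end{enumerate}
\medskip

In the next three theorems $A$ is a uniform PAA of type $(\gl,\gd)$.
\medskip

{\bf Theorem B} (Theorem~\ref{notone})
If $\gl+\gd\ne1$, then $A$ is a homomorphic image of a direct sum of algebras $M_{\gl,\gd}(Y)$, with each $Y$ symplectic or unitary. If moreover $A$ is $n$-generated, then $\dim A\le4^{n-1}$, and this bound is sharp.
\medskip

{\bf Theorem C} (Theorem~\ref{frob} and Corollary~\ref{bound})
$A$ has a symmetric Frobenius form in which every axis of $\chi(A)$ has norm $1$, and $A/\Rad A$ is a direct sum of simple PAA's. If $A$ is $n$-generated, then $\dim A/\Rad A\le 4^{n-1}$.
\medskip

{\bf Theorem D} (Theorem~\ref{flex} and Corollary~\ref{assoc})
Suppose that $A$ is not commutative. Then $A$ is flexible if and only if it is a mutation of an alternative algebra. If $A_\pm(a)^2=0$ for every generating axis $a$, as in \cite{RoSe2}, then $A$ is a mutation of an associative algebra.
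\medskip

What we leave undetermined is $\Rad A$, in the case where $\gl+\gd=1$ and $A$ is not flexible.

\section{Miyamoto automorphisms}\label{secMiy}

The grading \eqref{dec} yields the {\bf Miyamoto automorphism}
\[
\gt_a\colon y\mapsto \gvp_a(y)a+y_0+\go y_++\go^2y_-
\]
of an axis $a$. We write automorphisms as exponents. Clearly $\gt_a^3=1$, and $\gt_{a^\gr}=\gr^{-1}\gt_a\gr$ for every automorphism $\gr$. We have
\begin{equation}\label{mult}
ay=\gvp_a(y)a+\gl y_++\gd y_-,\qquad ya=\gvp_a(y)a+\gd y_++\gl y_-.
\end{equation}
Put $J_a=(L_a-R_a)/(\gl-\gd)$ and $\theta=\go-\go^2$. Then $J_ay=y_+-y_-$, and
\begin{equation}\label{tau}
\gt_a^{\pm1}=1\pm\tfrac\theta2J_a-\tfrac32J_a^2,\qquad
y_\pm=\tfrac13\big(y+\go^{\mp1}y^{\gt_a}+\go^{\pm1}y^{\gt_a^{-1}}\big).
\end{equation}
In particular every ideal, and every subalgebra containing $a$, is invariant under $\gt_a$.

For a set $X$ of axes, the {\it Miyamoto group} $\mathcal G(X)$ is generated by the $\gt_a$ with $a\in X$, and $\Cl(X)=X^{\mathcal G(X)}$. The group $\mathcal G(X)$ contains $\gt_a$ for all $a\in\Cl(X)$. Part (i) below is proved as in \cite{HRS} and \cite[Theorem A]{RoSe2}.

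\begin{thm}\label{span}
Let $A=\gen X$ be a PAA.
\begin{enumerate}\eroman
\item $\Cl(X)$ spans $A$.
\item Each orbit of $\mathcal G(X)$ on $\Cl(X)$ spans an ideal. Hence a simple PAA is generated by axes of one type.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By \eqref{mult} and \eqref{tau}, the span of $\Cl(X)$ is a subalgebra.

(ii) Let $S$ be the span of an orbit, let $a$ lie in the orbit, and let $b\in\Cl(X)$. The element $J_ab$ is a scalar multiple of $J_ba$, which lies in $S$ because $J_b$ is a polynomial in $\gt_b$. Since $S$ is invariant under $\gt_a$, it contains the components $b_\pm$ of $b$ with respect to $a$. So $ab,ba\in S$ by \eqref{mult}, and we apply (i).
\end{proof}

{\it From now on $A=\gen X$ is uniform of type $(\gl,\gd)$, and an axis means an element of $\chi(A)$.} Put $\eta=\half(\gl+\gd)$ and $x\circ y=\half(xy+yx)$, so that
\begin{equation}\label{circ}
a\circ y=\gvp_a(y)a+\eta J_a^2y .
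\end{equation}

\begin{thm}\label{pair}
Let $a\ne b$ be axes.
\begin{enumerate}\eroman
\item $\gvp_a(b)=\gvp_b(a)$. Call this scalar $\gvp$.
\item If $ab=ba$, then $ab=0$, $\gvp=0$ and $b^{\gt_a}=b$.
\item Suppose $ab\ne ba$. Then $b^{\gt_a}=a^{\gt_b^{-1}}$ if and only if $\gvp=\frac13(\gl+\gd)$. These conditions always hold when $\gl+\gd\ne1$.
\item The components of $b$ with respect to $a$ satisfy $b_\pm^2=\frac13(1-\gl-\gd)b_\mp$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\gvp=\gvp_a(b)$, $\gvp'=\gvp_b(a)$, and
\[
c=J_ab=-J_ba,\qquad u=J_a^2b,\qquad v=J_b^2a,\qquad w=b-u .
\]
Thus $c=b_+-b_-$, $u=b_++b_-$, and $w$ is the component of $b$ of degree $0$. By \eqref{circ},
\begin{equation}\label{key}
a\circ b=\gvp a+\eta u=\gvp'b+\eta v .
\end{equation}
If $c=0$, then $u=v=0$, so $\gvp=\gvp'=0$, and everything follows. Assume $c\ne0$. The components of $b\circ b=b$ of degree $\pm1$ give
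\begin{equation}\label{idem}
b_\mp^2=b_\pm-2w\circ b_\pm .
\end{equation}

{\bf Case I.} $\eta=0$. By \eqref{key}, $\gvp=\gvp'=0$, and any two distinct axes satisfy $a\circ b=0$. Hence $\chi(A)$ is linearly independent. By \eqref{tau},
\[
b^{\gt_a}-b^{\gt_a^{-1}}=\theta c=a^{\gt_b^{-1}}-a^{\gt_b},
\]
so $b^{\gt_a}=a^{\gt_b^{-1}}$. Also $w$ is the average of the three distinct axes $b^{\gt_a^i}$. So $w\circ b_\pm=\frac13b_\pm$, and \eqref{idem} gives (iv).
\smallskip

{\bf Case II.} $\eta\ne0$. Following \cite{HRS}, consider
\begin{equation}\label{sigma}
\gs=a\circ b-\eta a-\eta b=(\gvp-\eta)a-\eta w .
\end{equation}
It is fixed by $\gt_a$, and by symmetry by $\gt_b$. Moreover $\gs\circ a=\gc a$ and $\gs\circ b=\gc'b$, where $\gc=(1-\eta)\gvp-\eta$ and $\gc'=(1-\eta)\gvp'-\eta$. The map $x\mapsto\gs\circ x$ commutes with $\gt_a$ and $\gt_b$. So it acts as $\gc'$ on $b_\pm$, and as $\gc$ on $c=-J_ba$. Therefore $\gc=\gc'$, and \eqref{sigma} yields $w\circ b_\pm=mb_\pm$, where
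\[
m=\gvp-\eta-\gc/\eta=(2\eta-1)\gvp/\eta+1-\eta .
\]
Using \eqref{idem} we get $b\circ c=mc+b_+^2-b_-^2=(3m-1)c$. On the other hand $b\circ c=\eta c$, since $c$ lies in the image of $J_b$. Thus $3m=1+\eta$. This gives (iv), and it can be rewritten as
\[
(2\eta-1)(3\gvp-2\eta)=0 .
\]
If $\eta\ne\half$, then $\gvp=\frac23\eta$, and by symmetry $\gvp'=\frac23\eta$. If $\eta=\half$, then $\gc=\gc'$ gives $\gvp=\gvp'$. Finally, by \eqref{tau} and \eqref{key},
\[
b^{\gt_a}-a^{\gt_b^{-1}}=b-a-\tfrac32(u-v)=\Big(1-\frac{3\gvp}{2\eta}\Big)(b-a).\qedhere
\]
\end{proof}

\section{The Frobenius form and the axial graph}\label{secFrob}

Given Theorem~\ref{pair}(i), the arguments of this section are those of the commutative theory. See \cite{HSS,RoSe2} for the form, and \cite{KMS,MSZ} for its radical.

\begin{thm}\label{frob}$ $
\begin{enumerate}\eroman
\item $A$ has a symmetric Frobenius form, invariant under all automorphisms, with $(a,y)=\gvp_a(y)$ for every axis $a$ and all $y\in A$.
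\item $A_0(a)^2\subseteq A_0(a)$ and $A_-(a)A_+(a)\subseteq A_0(a)$ for every axis $a$.
\item An ideal $I$ contains each axis $a$ with $(a,I)\ne0$.
\item $A/\Rad A$ is a direct sum of simple PAA's, each generated by the images of those elements of $X$ which map into it.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Take a basis $\mathcal B\subseteq\Cl(X)$, and define the form by $(b,y)=\gvp_b(y)$ for $b\in\mathcal B$. It is symmetric by Theorem~\ref{pair}(i). For any axis $a$ and $b\in\mathcal B$ we have $(a,b)=\gvp_b(a)=\gvp_a(b)$, so $(a,\cdot)=\gvp_a$. Automorphisms permute the axes, and hence preserve the form. Invariance under $\gt_a$ shows that the components of degrees $i$ and $j$ are orthogonal unless $i+j=0$. Consequently
\[
(xa,y)=\gvp_a(x)\gvp_a(y)+\gd(x_+,y_-)+\gl(x_-,y_+)=(x,ay).
\]
The axes span $A$, so the form is Frobenius.

(ii) The products in question have degree $0$. For $x,y\in A_0(a)$ we have $(a,xy)=(ax,y)=0$. For $x\in A_-(a)$ and $y\in A_+(a)$ we have $(a,xy)=\gd(x,y)$; thus the second inclusion is asserted, and will be used, only when $\gd=0$.

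(iii) If $y\in I$, then $I$ contains $\gvp_a(y)a+y_0$, and hence $\gvp_a(y)a$.

(iv) The orthogonal complement of an ideal is an ideal, and $\Rad A$ contains no axis. So we may assume $\Rad A=0$. Let $I_a$ be the ideal generated by $a\in X$, and let $I\subseteq I_a$ be a nonzero ideal. By (iii), $I$ contains an axis $b$. If $a\notin I$, then $a\in I^\perp$ by (iii), so $b\in I\cap I^\perp$, contrary to $(b,b)=1$. Thus each $I_a$ is a minimal ideal containing an idempotent, and $A$ is the direct sum of the distinct $I_a$.
\end{proof}

We stress that the second inclusion in (ii) carries the hypothesis $\gd=0$.

The {\it axial graph} has vertex set $\chi(A)$, with $a,b$ {\it adjacent} when $ab\ne ba$. By Theorem~\ref{pair}(ii), distinct nonadjacent axes annihilate each other and are orthogonal for the form.

\begin{lemma}\label{conn}
If $A$ is simple, then its axial graph is connected. Connectedness is preserved by extension of scalars.
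\end{lemma}
\begin{proof}
If $b$ is adjacent to $a$, then so is $b^{\gt_a}$. By \eqref{mult} and \eqref{tau}, each component therefore spans an ideal, which is annihilated by the axes outside it. This proves the first assertion. After extension of scalars, a new axis cannot annihilate all the old ones, since they span. So it is adjacent to one of them.
\end{proof}

\section{Tetrahedral spaces and their algebras}\label{secTet}

\begin{Def}
A {\it $3$-quandle} is a set $Y$ of {\it points}, with permutations $\gt_a$ ($a\in Y$) such that
\[
a^{\gt_a}=a,\qquad \gt_a^3=1,\qquad \gt_{b^{\gt_a}}=\gt_a^{-1}\gt_b\gt_a .
\]
We abbreviate $b^{\gt_a}$ to $b^a$, and $b^{\gt_a^{-1}}$ to $b^{\bar a}$. Homomorphisms and {\it subspaces} refer to the operation $b^a$; thus each $\gt_a$ is an automorphism. Distinct points $a,b$ are {\it orthogonal}, written $a\perp b$, if $b^a=b$ and $a^b=a$. They are {\it collinear}, written $a\sim b$, if $b^a=a^{\bar b}$ and $a^b=b^{\bar a}$.

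$Y$ is a {\it tetrahedral space} if any two distinct points are orthogonal or collinear. It is {\it connected} if its collinearity graph is connected.
\end{Def}

Let $a\sim b$ in a $3$-quandle, and put $c=b^a$ and $d=a^b$. Then $c\ne b$, since otherwise $a=c^b=b$. So $\ell=\{a,b,c,d\}$ has four points, on which $\gt_a$ and $\gt_b$ act as $(b\,c\,d)$ and $(a\,d\,c)$. We call $\ell$ the {\it line} through $a$ and $b$. The group $\Alt(\ell)$ generated by these cycles is $2$-transitive, so any two points of $\ell$ are collinear and determine $\ell$. It follows that
\begin{equation}\label{two}
\text{a point orthogonal to two points of a line is orthogonal to all four.}
\end{equation}
It also follows that the $\gt_a$ generate a transitive group on any connected tetrahedral space.

From $(b^a)^b=a$ we get $\gt_a\gt_b\gt_a=\gt_b\gt_a\gt_b$. Hence the group
\[
H_\ell=\langle a,b\mid a^3=b^3=1,\ aba=bab\rangle\cong\SL_2(3)
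\]
acts on $Y$. Its central involution $z_\ell$ fixes $\ell$ pointwise. We identify $\ell$ with the conjugacy class of $a$ in $H_\ell$, so that $y\in\ell$ acts as $\gt_y$. For $y\ne w$ in $\ell$, the elements $yw^{-1}$ and $w^{-1}y$ lie in the quaternion subgroup and have square $z_\ell$.

\begin{lemma}\label{z}
Let $\ell$ be a line and $x$ a point of a $3$-quandle.
\begin{enumerate}\eroman
\item If $x$ is collinear with all points of $\ell$, then $z_\ell$ fixes $x$, and
\begin{equation}\label{aff}
(x^{yw^{-1}})^x=x^{w^{-1}y}\qquad\text{for all } y,w\in\ell .
\end{equation}
\item If $x$ is orthogonal to one point of $\ell$ and collinear with the other three, then $z_\ell$ moves $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The automorphism $\gt_x^{-1}$ sends each $y\in\ell$ to $x^y$. Hence $(x^y)^{(x^w)}=x^{(y^w)}$. Substituting $\gt_{x^w}=\gt_w^{-1}\gt_x\gt_w$ gives \eqref{aff}.

Let $y\ne w$, and put $q=yw^{-1}$ and $r=w^{-1}y=q^w$. These generate the quaternion subgroup, so $r^q=r^{-1}$. Replacing $y,w$ by $y^q,w^q$ in \eqref{aff} leaves $q$ unchanged and replaces $r$ by $r^{-1}$. So $x^r=x^{r^{-1}}$, that is, $z_\ell=r^2$ fixes $x$.

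(ii) Write $\ell=\{a,b,c,d\}$ with $x\perp a$, and suppose that $z_\ell$ fixes $x$. Then $x$ and $a$ have the same stabilizer $\langle a,z_\ell\rangle$ in $H_\ell$. So the orbit of $x$ is $\{x_y:y\in\ell\}$, where $x_a=x$ and $(x_y)^g=x_{y^g}$. The line through $b,x$ is $\{b,x_a,x_c,x_d\}$, and the line through $c,x$ is $\{c,x_a,x_b,x_d\}$. They share two points, so they coincide, which is absurd.
\end{proof}

\begin{examples}\label{exs}$ $
\begin{enumerate}\eroman
\item
$\chi(A)$ is a $3$-quandle. By Theorem~\ref{pair}, distinct axes are orthogonal precisely when they are not adjacent, and $a\sim b$ precisely when $a,b$ are adjacent and $(a,b)=\frac13(\gl+\gd)$. {\it Thus $\chi(A)$ is tetrahedral whenever $\gl+\gd\ne1$.}
\item
The spaces $Y(V)$ of Definition~\ref{models} are tetrahedral. Indeed, let $a=\langle v\rangle$ and $b=\langle w\rangle$ be distinct and not orthogonal for the form, scaled so that $f(w,v)=1$, resp.~$h(w,v)=1$. Then $b^a$ and $a^{\bar b}$ both equal $\langle w+v\rangle$, resp.~$\langle w+\xi^2v\rangle$.

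A symplectic space is connected, since $V$ is not a union of two hyperplanes. In a unitary space of rank $1$ any two points are collinear. In rank $\ge3$, orthogonal points $\langle v\rangle,\langle w\rangle$ are both collinear with $\langle v+w+w'\rangle$, where $w'$ is nonisotropic and orthogonal to $v,w$. In rank $2$ there are two components.
\end{enumerate}
\end{examples}

Definition~\ref{models}(3) makes sense for any tetrahedral space $Y$.

\begin{prop}\label{matsuo}$ $
\begin{enumerate}\eroman
\item For a tetrahedral space $Y$, each $a\in Y$ is an axis of type $(\gl,\gd)$ in $M=M_{\gl,\gd}(Y)$, whose Miyamoto automorphism extends $\gt_a$. If $Y$ is connected, then $\Rad M$ is the unique maximal ideal of $M$.
\item If $\Cl(X)$ is tetrahedral, with components $Y_i$, then $A$ is a homomorphic image of $M_{\gl,\gd}(\Cl(X))=\bigoplus_iM_{\gl,\gd}(Y_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
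(i) The points orthogonal to $a$ lie in $M_0(a)$. For a line $\{a,b,b^a,b^{\bar a}\}$, formula \eqref{prod} and the relations $a^b=b^{\bar a}$, $a^{\bar b}=b^a$ give
\[
b+b^a+b^{\bar a}-(\gl+\gd)a\in M_0(a),\qquad
b+\go^{\mp1}b^a+\go^{\pm1}b^{\bar a}\in M_\pm(a).
\]
Together with $a$, these vectors span $M$. So \eqref{dec} is the eigenspace decomposition of the linear extension of $\gt_a$. This extension is an automorphism of $M$, so \eqref{dec} is a grading. By Theorem~\ref{frob}(iii), an ideal not contained in $\Rad M$ contains a point, and hence its whole orbit.

(ii) For collinear axes, \eqref{mult} and \eqref{tau} give \eqref{prod}.
\end{proof}

\section{The classification of tetrahedral spaces}\label{secClass}

In this section $Y$ is a tetrahedral space. We show that its components are symplectic or unitary. For finite groups without solvable normal subgroups, the corresponding group-theoretic result is part of a theorem of Aschbacher and Hall \cite{AH}. Geometries whose planes are affine or dual affine were studied by Cuypers \cite{Cu1}. We need to allow infinite spaces and degenerate forms, so we give a direct proof in the unitary case.

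\subsection{Planes}$ $
\medskip

For $\dim V=3$, the unitary space of rank $1$ has $16$ points and is the affine plane of order $4$. That of rank $2$ has $8$ points. That of rank $3$ has $12$ points and $9$ lines, and is the dual affine plane of order $3$. We call a subspace of $Y$ isomorphic to the first or the last of these an {\it affine}, resp.~{\it dual affine}, {\it plane}.

A dual affine plane $\Pi$ is the union of four {\it classes}, each consisting of three mutually orthogonal points. Any two of its lines meet, and each line meets each class once. By Lemma~\ref{z}(ii), $z_\ell$ interchanges the two points of each class which are not on $\ell$. The product of the three commuting automorphisms $\gt_a$, for $a$ in a class, acts on $V$ as a scalar. It thus fixes $\Pi$ pointwise, and so commutes with $\gt_p$ for all $p\in\Pi$. As these $\gt_p$ permute the classes transitively, the product is the same automorphism $\zeta_\Pi$ of $Y$ for all four classes.

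\begin{lemma}\label{plane}
A line $\ell$ and a point $x\notin\ell$, not orthogonal to all of $\ell$, generate a plane.
\end{lemma}
\begin{proof}
Let $O$ be the orbit of $x$ under $H=H_\ell$. By \eqref{two} there are two cases. In each we show that $\ell\cup O$ is invariant under $\gt_x$, and that the actions of $H$ and $\gt_x$ on it are uniquely determined. Then $\ell\cup O$ is a subspace, unique up to isomorphism. Since the two cases occur in the two planes above, the lemma follows.

Suppose that $x$ is collinear with all of $\ell$. The four lines joining $x$ to $\ell$ contain $9$ points of $O$, namely $x$ and the points $x^{y^{\pm1}}$ for $y\in\ell$, and the action of $\gt_x$ on these lines is known. By Lemma~\ref{z}(i), $O$ is a regular orbit of $H/\langle z_\ell\rangle$. The action of $\gt_x$ on its other three points is given by \eqref{aff}.

Suppose that $x\perp a\in\ell$. By Lemma~\ref{z}(ii) the stabilizer of $x$ is $\langle a\rangle$. So $|O|=8$, and the only points of $\ell\cup O$ orthogonal to $a$ are $x$ and $x'=x^{z_\ell}$. The other six points of $O$ lie on the three lines joining $x$ to $\ell$. It remains to show that $\gt_x$ fixes $x'$. Let $a\ne b\in\ell$ and $w=(x')^b$. Then $w$ is one of those six points, so some $g\in\{\gt_x,\gt_x^{-1}\}$ maps $w$ into $\ell$. As $b^g\in O$, the line through $b^g$ and $w^g$ lies in $\ell\cup O$. It contains $(x')^g$, which is orthogonal to $a$ and differs from $x$. Hence $(x')^g=x'$.
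\end{proof}

The {\it trace} of a point $x\in Y$ on a plane $\Pi$ is the subspace $\{p\in\Pi:p\perp x\}$.

\begin{lemma}\label{trace}
Let $\Pi$ be a dual affine plane and $\Sigma$ an affine plane.
\begin{enumerate}\eroman
\item A trace on $\Pi$ is $\Pi$, a line, a class, or a class minus one point.
\item If $\Pi$ and $\Sigma$ share a line $\ell$, then the trace on $\Pi$ of any $y\in\Sigma\sminus\ell$ is a class minus its point on $\ell$.
\item A trace on $\Sigma$ is empty, a line, or $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A proper subspace of $\Pi$ is a line or lies in a class. So we must exclude a point $x$ whose trace has at most one element; such an $x$ is not in $\Pi$. If the trace is $\{a\}$, take a line $\ell\not\ni a$ of $\Pi$. Then $z_\ell$ fixes $x$, by Lemma~\ref{z}(i), and moves $a$, which is impossible. If the trace is empty, then $z_\ell$ fixes $x$ for all lines $\ell$ of $\Pi$. For $a\notin\ell$ and $a'=a^{z_\ell}$,
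\begin{equation}\label{zz}
\gt_a^{-1}\gt_{a'}=\gt_a^{-1}z_\ell\gt_az_\ell=z_{\ell^a}z_\ell .
\end{equation}
So $x^{\bar a}=x^{\bar{a'}}$. Then $x,a,a'$ are on one line, contrary to $a\perp a'$.

(ii) The trace is disjoint from $\ell$. Now apply (i).

(iii) We must exclude that $x$ has trace $\{a\}$. Take a line $\ell\ni a$ of $\Sigma$. It generates a dual affine plane with $x$. The group $H_\ell$ preserves both planes and is transitive on $\ell$. So by (ii) some $y\in\Sigma\sminus\ell$ is orthogonal to the two points other than $a$ in the class of $a$. One of them is $x$, a contradiction.
\end{proof}

\begin{lemma}\label{dich}
Suppose that $Y$ is connected and contains an affine plane. Then each line lies in an affine plane, and no trace on a dual affine plane is a class.
\end{lemma}
\begin{proof}
In a dual affine plane, the three lines through $a$ are permuted transitively by $\gt_{a'}$, where $a'\perp a$. So two intersecting lines either lie in an affine plane or are conjugate under an automorphism of $Y$. The first assertion follows by connectedness.

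Let $C=\{a,a',a''\}$ be a class of a dual affine plane $\Pi$, and put $\zeta=\zeta_\Pi$. Take a line $\ell\ni a$ of $\Pi$ and an affine plane $\Sigma\supseteq\ell$. By Lemma~\ref{trace}(iii), the trace of $a'$ on $\Sigma$ is a line $m\ne\ell$ through $a$. Fix $y\in m\sminus\{a\}$. Its trace on $\Pi$ is $\{a',a''\}$, so $y^\zeta=y^a\ne y$.

We claim that every point $x$ with trace $C$ on $\Pi$ is orthogonal to $y$. The trace of $x$ on $\Sigma$ is a line $m'\ne\ell$ through $a$. Let $w\in m'\sminus\{a\}$. The trace of $w$ on $\Pi$ is the class of some $b\in\ell$, minus $b$, so $w^\zeta=w^b$. Since $\zeta$ fixes $x$, we get $x\perp w^b$, and hence $x\perp b$ by \eqref{two}. Thus $b=a$, so $w\in m$ and $m'=m$. This proves the claim.

Suppose that such an $x$ exists, and let $\{b_1,b_2,b_3\}\ne C$ be a class. Conjugate $\zeta=\gt_{b_1}\gt_{b_2}\gt_{b_3}$ by $\gt_x\gt_{b_1}$, which commutes with $\zeta$. Since $b_i^x=x^{\bar b_i}$, we obtain
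\[
\zeta=\gt_{x_1}\gt_{x_2}\gt_{x_3},\qquad x_i=x^{\gt_{b_i}^{-1}\gt_{b_1}} .
\]
By \eqref{zz}, $\gt_{b_i}^{-1}\gt_{b_1}$ preserves each class. So each $x_i$ has trace $C$, and by the claim $\zeta$ fixes $y$, a contradiction.
\end{proof}

\begin{lemma}\label{paths}
Let $Y$ be connected.
\begin{enumerate}\eroman
\item Given three points, some point is orthogonal to none of them.
\item Every closed path in the collinearity graph can be contracted through triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We add the points one at a time. Let $|S|\le2$ and $y\in Y$. Among the points orthogonal to no point of $S$, choose $o$ nearest to $y$. Suppose $o\perp y$, and let $o\sim o'\sim o''$ begin a shortest path to $y$. By \eqref{two}, each point of $S\cup\{o''\}$ is orthogonal to at most one of the four points of the line through $o,o'$. So one of these four is orthogonal to no point of $S\cup\{o''\}$. It is nearer to $y$, a contradiction.

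(ii) Given a path $p\sim q\sim r\sim s$, some point $o$ of the line through $q,r$ is orthogonal to neither $p$ nor $s$. The possibly degenerate triangles $pqo$, $qro$, $rso$ deform the path into the shorter path $p,o,s$.
\end{proof}

\subsection{Spaces containing an affine plane}$ $
\medskip

In this subsection $V$ is a Hermitian space over $\ff_4$.

\begin{lemma}\label{gener}
A connected subspace $Z$ of $Y(V)$ which spans $V$ equals $Y(V)$.
\end{lemma}
\begin{proof}
Call a vector {\it good} if it spans a point of $Z$. Call three good vectors {\it linked} if none is orthogonal to both of the others. Let $W$ be the span of a linked triple. Then $Y(W)\subseteq Z$: this is clear if $\dim W\le2$, and otherwise it follows from Lemma~\ref{plane} by counting points. Also $W$ has rank $1$ or $3$. So a nonzero isotropic $i\in W$ is orthogonal to a nonisotropic $o_1\in W$, and $i=o_1+(i+o_1)$ is a sum of two good vectors, which are not orthogonal to each other.

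We claim that every sum $y_1+y_2+y_3$ of good vectors is a sum of at most two good vectors. We have just seen this for linked triples, so assume that $y_2$ is orthogonal to $y_1$ and $y_3$. By Lemma~\ref{paths}(i), some good $o$ is orthogonal to no $y_i$. Then $y_1,o,y_2$ is a linked triple spanning a space $W$ of rank $3$. Write the isotropic vector $i=y_1+y_2$ as $o_1+o_2$ as above, so that $o_1,o_2$ span $i^\perp\cap W$. Since $h(y_2,i)\neq0$, the vectors $o_1,o_2,y_2$ span $W$. Now $y_3$ is orthogonal to $y_2$ but not to $o$. Hence $o_1,o_2,y_3$ are linked, and the claim follows.

Thus every vector is a sum of at most two good vectors. If the sum of two is nonisotropic, then they are not orthogonal, and so the sum is good.
\end{proof}

A {\it covering} is a surjective homomorphism $\gr$ of tetrahedral spaces such that $x\perp y$ if and only if $\gr(x)\perp\gr(y)$.

\begin{prop}\label{cover}
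If $Y$ is connected and contains an affine plane, then there is a covering $Y\to Y(V)$ with $V$ nondegenerate.
\end{prop}
\begin{proof}
We use \eqref{prod} in characteristic $2$. Let $M$ be the $\ff_4$-algebra with basis $Y$ in which $x^2=x$, $xy=0$ for $x\perp y$, and
\[
xy=x+y+\xi^2y^x+\xi y^{\bar x}\qquad\text{for }x\sim y .
\]
Give $M$ the bilinear form with $(x,y)=0$ for $x\perp y$ and $(x,y)=1$ for all other pairs of points.

Let $\Pi=Y(W)$ be a plane of $Y$. Make $W\otimes\overline W$ an associative algebra by $(v\otimes\bar w)(v'\otimes\bar w')=h(v',w)\,v\otimes\bar w'$. The linear map $\langle v\rangle\mapsto v\otimes\bar v$ is a homomorphism from the span of $\Pi$ to this algebra. Indeed, if $x=\langle v\rangle\ne y=\langle w\rangle$ and $h(v,w)=1$, then
\begin{equation}\label{tensor}
x+y+y^x\mapsto\xi^2v\otimes\bar w+\xi w\otimes\bar v,\qquad
x+y+y^{\bar x}\mapsto\xi v\otimes\bar w+\xi^2w\otimes\bar v,
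\end{equation}
so that $xy\mapsto v\otimes\bar w$. On the span of $\Pi$ our form is induced by the trace form of $W\otimes\overline W$, and so is Frobenius. By Lemmas~\ref{trace} and \ref{dich}, the trace on $\Pi$ of any $p\in Y$ consists of the points in the kernel of a linear functional $f$ on $W$. So on the span of $\Pi$ the functional $(\cdot,p)$ is induced by $f\otimes\bar f$. Hence the kernel of our homomorphism lies in the radical of the form on $M$.

Any three points $x,y,p$ lie in a plane, unless one of them is orthogonal to the other two. In the latter case $(xy)p=x(yp)=0$ and $(xy,p)=(x,yp)=0$, by \eqref{two}. It follows that the form is Frobenius and that $E=M/\Rad M$ is associative. Put $g_x=1+\xi^2x$ in the unital hull of $E$, with inverse $1+\xi x$. By \eqref{tensor}, in $E$ we have
\begin{equation}\label{inE}
xyx=(x,y)x,\qquad y^x=g_x\,y\,g_x^{-1}\qquad(x,y\in Y).
\end{equation}
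The semilinear map $*$ fixing $Y$ is an anti-automorphism of $M$ and of $E$, and $g_x^*=g_x^{-1}$.

Fix $o\in Y$ and let $V_0=Eo$. As $oEo=\ff_4o\neq0$, the rule $w^*v=h(v,w)o$ defines a Hermitian form on $V_0$. Under left multiplication each $g_x$ is an isometry, and $o$ is the orthogonal projection onto the nonisotropic point $\langle o\rangle$. By \eqref{inE} and connectedness, each $x\in Y$ is the orthogonal projection onto a nonisotropic point $\gr(x)$, and $g_x$ acts as $\gt_{\gr(x)}$. By \eqref{inE} again, $\gr$ is a homomorphism, and $x\perp y$ if and only if $\gr(x)\perp\gr(y)$. The vectors $xo\in\gr(x)$ span $V_0$, so $\gr$ maps onto $Y(V_0)$ by Lemma~\ref{gener}. Let $V$ be $V_0$ modulo its radical.
\end{proof}

\begin{lemma}\label{clique}
Let $K\neq\emptyset$ be a tetrahedral space in which any two points are collinear. Then $K$ is an affine space over $\ff_4$, with $y^x=\xi x+\xi^2y$. Homomorphisms between such spaces are affine maps.
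\end{lemma}
\begin{proof}
By Lemma~\ref{z}(i) every $z_\ell$ is trivial on $K$, so $(\gt_y^{-1}\gt_w)^2=1$ for all $y,w$. Fix $o\in K$ and put $n_y=\gt_o^{-1}\gt_y$. Since $n_y^{-1}n_w=\gt_y^{-1}\gt_w$, the $n_y$ generate an elementary abelian $2$-group $N$, which is normalized by $\gt_o$. It is transitive, as $o^{n_y}=y^{\bar o}$, and hence regular. Identify $K$ with $N$. Then $\gt_o$ is an automorphism of $N$ with $\gt_o^3=1$, fixing only $0$. So $N$ is an $\ff_4$-space on which $\gt_o$ acts as $\xi^2$. Conjugating by translations gives the formula for $y^x$. A map fixing $0$ and preserving the operation $\xi x+\xi^2y$ is linear.
\end{proof}

\begin{prop}\label{lift}
Let $\gr\colon Y\to Y(V)$ be a covering, with $V$ nondegenerate and $Y(V)$ connected. Then $Y\cong Y(V\oplus R)$ for a suitable radical $R$, with $\gr$ corresponding to the natural projection.
\end{prop}
\begin{proof}
By Lemma~\ref{clique}, each fiber $Y_p=\gr^{-1}(p)$ is an affine space; let $R_p$ be its space of translations. The preimage of a line is also an affine space, in which the four fibers are parallel. So for nonorthogonal $p,q$ we have an identification $\pi_{pq}\colon R_p\to R_q$, where $\pi_{pp}=1$. For $x\in Y_p$, $y\in Y_q$ and $r=q^p$,
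\begin{equation}\label{lin}
(y+\gb)^{x+\ga}=y^x+\xi\pi_{pr}(\ga)+\xi^2\pi_{qr}(\gb)\qquad(\ga\in R_p,\ \gb\in R_q).
\end{equation}

{\bf Step 1.} Choose a vector $v_p$ spanning each $p$, and put $\psi_{pq}=h(v_p,v_q)\pi_{pq}$. Then $\psi_{qp}=\psi_{pq}^{-1}$. We claim that $\psi_{rs}\circ\psi_{qr}=\psi_{qs}$ for pairwise nonorthogonal $q,r,s$. This condition does not depend on the order of the three points, or on the choice of vectors.

If $q,r,s$ lie in a line or an affine plane, then its preimage is an affine space, so $\pi_{rs}\circ\pi_{qr}=\pi_{qs}$. We can choose the vectors with all inner products $1$, so the claim holds. Otherwise $s$ is orthogonal to a point $p$ on the line through $q,r$, and we may assume $r=q^p$. For $x\in Y_p$, the map $\gt_x$ is affine from the preimage of the line through $q,s$ to that of the line through $r,s$. It is the identity on $Y_s$, and has linear part $\xi^2\pi_{qr}$ on $Y_q$. Hence $\pi_{qs}=\xi^2\pi_{rs}\circ\pi_{qr}$. Taking $h(v_q,v_p)=1$ and $v_r=v_q+\xi^2v_p$, we find $h(v_q,v_r)=\xi^2$ and $h(v_r,v_s)=h(v_q,v_s)$. The claim follows.

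By Lemma~\ref{paths}(ii), the $\psi_{pq}$ identify all the $R_p$ consistently with one space $R$. The same argument applies to the covering $Y'=Y(V\oplus R)\to Y(V)$, whose data we mark with primes. So there are linear isomorphisms $\iota_p\colon R_p\to R'_p$ with $\iota_q\circ\pi_{pq}=\pi'_{pq}\circ\iota_p$.

Suppose that $\gr$ has a {\it section}, that is, a subspace meeting each $Y_p$ in exactly one point $s_p$. Then \eqref{lin} shows that $s_p+\ga\mapsto p+\iota_p(\ga)$ is the required isomorphism $Y\to Y'$. It remains to find a section.
\smallskip

{\bf Step 2.} Let $V$ be finite dimensional. Let $p_1,\dots,p_n$ be the points spanned by an orthonormal basis, pick $x_i\in Y_{p_i}$, and put $\zeta=\gt_{x_1}\cdots\gt_{x_n}$. The corresponding automorphism $\gt_{p_1}\cdots\gt_{p_n}$ of $Y'$ comes from the map which is $\xi$ on $V$ and $1$ on $R$. So it preserves each fiber, with linear part $\xi^{-1}$. By \eqref{lin} and Step 1, the same holds for $\zeta$. Hence $\zeta$ has exactly one fixed point in each fiber, and its fixed points form a section.
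\smallskip

{\bf Step 3.} Let $V$ be infinite dimensional, and fix $p_0\in Y(V)$. By Lemma~\ref{paths}(i), a point orthogonal to $p_0$ lies on a line whose other points are not. So $V$ has a basis consisting of $v_{p_0}$ and nonisotropic vectors not orthogonal to it. Lift each of the corresponding points to $Y$, and let $Z$ be the subspace generated by the lifts. Then $\gr(Z)=Y(V)$ by Lemma~\ref{gener}.

Any finite set of the lifts lies over a finite dimensional nondegenerate subspace $V_1$ of dimension $\ge3$. By Step 2, $\gr^{-1}(Y(V_1))\cong Y(V_1\oplus R)$. There the lifts span a vector subspace meeting $R$ trivially. Hence $\gr$ is injective on $Z$, and $Z$ is a section.
\end{proof}

\subsection{The classification}$ $
\medskip

We quote the following theorem of Cuypers \cite{Cu2}, which extends a theorem of Hall \cite{Ha}. {\it Let $S$ be a connected partial linear space having a line with at least four points, in which any two intersecting lines lie in a subspace isomorphic to a dual affine plane. If $S$ is not a single line or plane, then it is isomorphic to the geometry of nonradical points and hyperbolic lines of a vector space with an alternating form.}

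\begin{thm}\label{tetra}
Every nonempty connected tetrahedral space $Y$ is symplectic or unitary. If $Y$ is generated by $n$ points, then $|Y|\le4^{n-1}$.
\end{thm}
\begin{proof}
Points, lines and planes are unitary spaces. If $Y$ contains an affine plane, we apply Propositions~\ref{cover} and \ref{lift}. In the remaining case, Lemma~\ref{plane} and the theorem just quoted identify the points and lines of $Y$ with those of a symplectic space $Y(V)$. Its field is $\ff_3$, since lines have four points.

Let $\gt'_a$ denote the transvections of $Y(V)$. On a line $\ell$, the $\gt_a$ with $a\in\ell$ induce one of the two classes of $3$-cycles in $\Alt(\ell)$. So on $\ell$ either $\gt'_a=\gt_a$ for all $a\in\ell$, or $\gt'_a=\gt_a^{-1}$ for all $a\in\ell$. Replacing $f$ by $-f$ if necessary, we have agreement on some line $\ell$. Let $m$ meet $\ell$ in $a$. Then $\gt_a$ and $\gt_a'$ induce the same permutation of the classes of the plane generated by $\ell$ and $m$, so they agree on $m$. By connectedness the two structures agree everywhere.

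If $n$ points generate $Y(V)$, then $d=\dim V\le n$. A symplectic space has at most $\half(3^d-1)$ points, and a unitary space of rank $r$ has $\frac13\,4^{d-r}2^{r-1}(2^r-(-1)^r)$ points. Both numbers are at most $4^{d-1}$.
\end{proof}

\begin{thm}\label{notone}
Suppose that $\gl+\gd\ne1$, or more generally that $\Cl(X)$ is tetrahedral. Then $A$ is a homomorphic image of a direct sum of algebras $M_{\gl,\gd}(Y_i)$, with each $Y_i$ a connected symplectic or unitary space. If $|X|=n$, then $\dim A\le4^{n-1}$, and this bound is attained for every $n$.
\end{thm}
\begin{proof}
Combine Examples~\ref{exs}(i), Proposition~\ref{matsuo}(ii) and Theorem~\ref{tetra}. A component $Y_i$ of $\Cl(X)$ is generated by the $n_i$ points of $X\cap Y_i$, and $\sum4^{n_i-1}\le4^{n-1}$. Equality holds for the unitary space of dimension $n$ and rank $1$, which is generated by $n$ points by Lemma~\ref{gener}.
\end{proof}

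\section{The case $\gl+\gd=1$}\label{secOne}

Let $\gl+\gd=1$, and let $B$ be the space $A$ with the product $(\gl xy-\gd yx)/(\gl-\gd)$. Then $A=B^{(\gl)}$. The two algebras have the same ideals and subalgebras. The axes of $A$ are the axes of type $(1,0)$ of $B$, with the same decompositions \eqref{dec}. The operators $L_yR_y-R_yL_y$ of the two algebras differ by a nonzero factor, so one algebra is flexible if and only if the other is.

Thus, except in the statements of Theorem~\ref{flex}, Corollary~\ref{assoc} and Theorem~\ref{dicho}, {\it we assume in this section that $(\gl,\gd)=(1,0)$.} Extending scalars, we also assume that {\it $\ff$ is infinite.} This affects neither the identities we consider, nor nondegeneracy of the form, nor (by Lemma~\ref{conn}) the hypothesis of connectedness. Now $A_+(a)=A_{1,0}(a)$ and $A_-(a)=A_{0,1}(a)$.

\subsection{Flexibility}$ $

\begin{lemma}\label{crit}
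Suppose that every $a\in\Cl(X)$ satisfies
\begin{equation}\label{peirce}
A_0(a)A_+(a)=0=A_-(a)A_0(a),\qquad A_+(a)A_-(a)\subseteq\ff a .
\end{equation}
Then $A$ is alternative.
\end{lemma}
\begin{proof}
The hypothesis passes to the opposite algebra, so it suffices to prove the left alternative law. Since $\Cl(X)$ spans $A$, we need only show that
\[
T_a(y,x)=a(yx)+y(ax)-(ay+ya)x
\]
vanishes for $a\in\Cl(X)$. It vanishes if $x=a$ or $y=a$, because $L_a$ and $R_a$ are commuting idempotent operators. By the grading and Theorem~\ref{frob}(ii), its other values are
\[
\begin{array}{c|ccc}
 & x\in A_0(a)&x\in A_+(a)&x\in A_-(a)\\ \hline
y\in A_0(a)&0&2yx&0\\
y\in A_+(a)&0&0&a(yx)-yx\\
y\in A_-(a)&-yx&0&0
\end{array}
\]
and these vanish by \eqref{peirce}.
\end{proof}

\begin{thm}\label{flex}
A noncommutative uniform PAA is flexible if and only if it is a mutation of an alternative algebra. In that case $\gl+\gd=1$.
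\end{thm}
\begin{proof}
Mutations of alternative algebras are flexible. Conversely, flexibility means $[x,y,w]+[w,y,x]=0$, where $[x,y,w]=(xy)w-x(yw)$. Since $A$ is not commutative, there are an axis $a$ and a nonzero $w$ in $A_+(a)$ or $A_-(a)$. Taking $x=y=a$ gives $(\gl-\gd)(1-\gl-\gd)=0$. So we may assume that the type is $(1,0)$. Let $a$ be any axis, and let $u\in A_+(a)$, $v\in A_-(a)$, $w\in A_0(a)$. The triples $(u,a,w)$, $(v,a,w)$ and $(a,u,v)$ give
\[
wu=0,\qquad vw=0,\qquad uv=a(uv)-(vu)a\in\ff a .
\]
Now apply Lemma~\ref{crit}.
\end{proof}

\subsection{Solid pairs}$ $
\medskip

The following notion is modeled on the solid subalgebras of Gorshkov, Shpectorov and Staroletov \cite{GSS}. Proposition~\ref{solid} is the counterpart of results of \cite{GSS} and of Desmet \cite{De} for Jordan type $\half$.

\begin{Def}
An ordered pair of axes $a,b$ is {\it solid} if $a+sb_+$ and $a+sb_-$ are axes for all $s\in\ff$. Here $b_+=ab-(a,b)a$ and $b_-=ba-(a,b)a$.
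\end{Def}

By Theorem~\ref{pair}(iv) these elements are always nonzero idempotents. The point of the next lemma is that the remaining conditions on an axis are only quadratic.

\begin{lemma}\label{quad}
There is a homogeneous quadratic map $Q$ from $A$ to a vector space, such that a nonzero idempotent $y$ is an axis if and only if $Q(y)=0$.
\end{lemma}
\begin{proof}
Put $J_y=L_y-R_y$ and $D_y(x,w)=J_y(xw)-(J_yx)w-x(J_yw)$. Let $Q(y)=0$ express the following conditions, for all $x,w\in A$:
\begin{gather}
L_y^2=L_{y^2},\quad R_y^2=R_{y^2},\quad L_yR_y=R_yL_y,\quad y(xy)=(y,x)y,\label{Q1}\\
D_y(J_yx,w)=D_y(x,J_yw)=-J_yD_y(x,w).\label{Q2}
\end{gather}
For a nonzero idempotent $y$, condition \eqref{Q1} yields the direct sum \eqref{dec}, and it holds if $y$ is an axis. Assume \eqref{Q1}. Let $x,w$ be eigenvectors of $J_y$ with eigenvalues $i,j\in\{0,\pm1\}$. Condition \eqref{Q2} says that $xw$ can have a nonzero component of eigenvalue $k\in\{0,\pm1\}$ only if
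\[
(k-i-j)(i-j)=0=(k-i-j)(j+k).
\]
This means $k=i+j$ or $i=j=-k$, that is, $k\equiv i+j\pmod 3$.
\end{proof}

\begin{prop}\label{solid}$ $
\begin{enumerate}\eroman
\item If $(a,b)\notin\{\frac13,\frac23\}$, then the pair $a,b$ is solid.
\item If all pairs in $\Cl(X)$ are solid, then \eqref{peirce} holds for all $a\in\Cl(X)$, so $A$ is alternative.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We may assume $ab\ne ba$. We keep the notation of the proof of Theorem~\ref{pair}, and put $k=2\gvp-1\ne\pm\frac13$ and $d=-2\gs$. By \eqref{sigma} and symmetry,
\[
w=ka+d,\qquad u=b-ka-d,\qquad v=a-kb-d .
\]
Write $\odot$ for the product in the symmetric square of the space $A$, and let $W$ be the span of the elements $y\odot y$ with $y\in\chi(A)$. It is invariant under $\gt_a$ and $\gt_b$, so it contains the homogeneous components of its elements for either grading. By Lemma~\ref{quad}, it suffices to show that $a\odot b_\pm$ and $b_\pm\odot b_\pm$ lie in $W$.

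The components of $b\odot b$ give
\begin{equation}\label{comp}
2w\odot b_\pm+b_\mp\odot b_\mp\in W .
\end{equation}
Their difference is $c\odot(3w-b)=c\odot(3ka+3d-b)$. By symmetry $c\odot(3kb+3d-a)\in W$. Subtracting, and dividing by $3k+1$, we get $c\odot(a-b)\in W$. Hence $c\odot n\in W$, where $n=a-3w=(1-3k)a-3d$. Since $\gt_a$ fixes $n$, it follows that $b_\pm\odot n\in W$, and so $u\odot n\in W$. By symmetry $v\odot n'\in W$, where $n'=(1-3k)b-3d$. Now
\[
u\odot n-v\odot n'=k(3k-1)(a\odot a-b\odot b)+2(3k+1)\,d\odot(a-b).
\]
So $d\odot(a-b)\in W$, and its components give $d\odot b_\pm\in W$. As $b_\pm\odot n\in W$ and $1-3k\neq 0$, we conclude that $a\odot b_\pm\in W$. Then $w\odot b_\pm\in W$, and \eqref{comp} finishes the proof.

(ii) Comparing coefficients of $s$ in $L_y^2=L_{y^2}$ for $y=a+sb_\pm$, we get $T_a(b_\pm,x)=0$. The elements $b_\pm$, for $b\in\Cl(X)$, span $A_\pm(a)$. So the table in the proof of Lemma~\ref{crit} gives $A_+(a)A_-(a)\subseteq\ff a$ and $A_-(a)A_0(a)=0$. The opposite algebra gives $A_0(a)A_+(a)=0$.
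\end{proof}

\begin{lemma}\label{M2}
Let $a,b$ be axes with $\gvp=(a,b)\notin\{0,1\}$, and let $B=\gen{a,b}$.
\begin{enumerate}\eroman
\item $B\cong M_2(\ff)$, the axes in $B$ have rank $1$, and $(x,y)=\tr(xy)$ on $B$.
\item The pair $a,b$ is solid if and only if all idempotents of rank $1$ in $B$ are axes of $A$.
\item If $\gvp=\frac23$ and $e$ is the unit of $B$, then $e-b$ is an axis of $A$, and $(a,e-b)=\frac13$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take idempotents $a',b'\in M_2(\ff)$ of rank $1$ with $\tr(a'b')=\gvp$. Then $a',b',a'b',b'a'$ is a basis; map it to $a,b,ab,ba$. By \eqref{Q1}, this linear map intertwines the left and right multiplications by $a',b'$ with those by $a,b$. So it intertwines the Miyamoto automorphisms, and hence the multiplications by the elements of the spanning set $\Cl(\{a',b'\})$. It is thus a nonzero homomorphism onto $B$. The assertion about the form follows from $y(xy)=(y,x)y$ for axes $y$.

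(ii) We may take $a=E_{11}$, so that $b_+,b_-$ are nonzero multiples of $E_{12},E_{21}$. Sufficiency is then clear. For an axis $y\in B$, the map $\gt_y$ acts on $B$ as conjugation by $g_y=e+(\go-1)y$, where $e$ is the unit of $B$. If the pair is solid, the matrices $g_yg_a^{-1}$ for $y=a+sb_\pm$ are all the elementary matrices. They generate $\SL_2(\ff)$, which is transitive on the idempotents of rank $1$.

(iii) The element $b'=e-b$ is an axis of $B$, with Miyamoto automorphism $\gt_b^{-1}|_B$, and $\tr(ab')=\frac13$. Theorem~\ref{pair}(iii), applied in $B$, gives $(b')^{\gt_a}=a^{\gt_b}$. So $b'\in\chi(A)$.
\end{proof}

\begin{cor}\label{assoc}
Let $A=\gen X$ be a noncommutative uniform PAA, with $A_\pm(a)^2=0$ for all $a\in X$. Then $A$ is a mutation of an associative algebra.
\end{cor}
\begin{proof}
The hypothesis holds for all $a\in\Cl(X)$, and Theorem~\ref{pair}(iv) gives $\gl+\gd=1$. So assume that the type is $(1,0)$. Let $a,b\in\Cl(X)$ with $\gvp=(a,b)\in\{\frac13,\frac23\}$. As \eqref{dec} is now a $\zz$-grading, $b_s=\gvp a+b_0+sb_++s^{-1}b_-$ is an axis for each $s\ne0$. Also
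\[
(b,b_s)=\gvp^2+(1-\gvp)^2+\gvp(1-\gvp)(s+s^{-1})
\]
is not in $\{0,\frac13,\frac23,1\}$ for suitable $s$. Then $b,b_s$ is a solid pair generating $\gen{a,b}$, so $a,b$ is solid by Lemma~\ref{M2}(ii). Thus \eqref{peirce} holds, by Proposition~\ref{solid}. Together with the hypothesis, it gives $A_{i,j}(a)A_{k,l}(a)=0$ for $j\ne k$. Hence $(xa)y=x(ay)$ for all $x,y\in A$ and all $a$ in the spanning set $\Cl(X)$.
\end{proof}

\subsection{Cubes}$ $
\medskip

By Examples~\ref{exs}(i), two axes are collinear precisely when $(a,b)=\frac13$. Their line $\ell$ spans $B=\gen{a,b}\cong M_2(\ff)$; let $e$ be the unit of $B$. The sum of the points of $\ell$ is central in $B$ and has trace $4$, so
\begin{equation}\label{sum}
\textstyle\sum_{y\in\ell}y=2e .
\end{equation}
If one of the idempotents $e-y$ ($y\in\ell$) is an axis, then all four are. In that case we call $K=\ell\cup\{e-y:y\in\ell\}$ a {\it cube}, with {\it unit} $e$. For $y\in K$, the only point of $K$ orthogonal to $y$ is $e-y$, and $(y,\cdot)$ takes each of the values $\frac13,\frac23$ three times on $K$. By Lemma~\ref{M2}(iii), any two axes with $(a,b)=\frac23$ lie in a cube.

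\begin{lemma}\label{cube}
No axis $x$ satisfies $(x,y)=\frac13$ for all points $y$ of a cube $K$.
\end{lemma}
\begin{proof}
Suppose that $x$ does. Let $a\in\ell\subseteq K$, and let $m$ be the line through $a$ and $x$. Since $\gt_a$ preserves $K$, every point of $K$ is collinear with $x$, $x^a$ and $x^{\bar a}$. By Lemma~\ref{z}(i), $z_m$ fixes the four points of $\ell$. Being linear, it fixes $e-a$. But $e-a\perp a$, so $z_m$ moves $e-a$ by Lemma~\ref{z}(ii).
\end{proof}

Call an axis $a$ {\it isolated} if there is no $u\ne0$ with $a+\ff u\subseteq\chi(A)$.

\begin{lemma}\label{isol}
Suppose that $\Rad A=0$. If the pair $a,b$ is not solid, then $a$ and $b$ are isolated.
\end{lemma}
\begin{proof}
By Proposition~\ref{solid}(i) and Lemma~\ref{M2}(ii), the hypothesis is symmetric in $a,b$, so we only treat $a$. By Lemma~\ref{M2} we may assume that $(a,b)=\frac13$.

Suppose that $u\neq0$ and that $a_s=a+su$ is an axis for all $s$. Choose an axis $x$ with $(u,x)\ne0$. The components $x_\pm$ of $x$ with respect to $a_s$, and the scalar $N=(x_+,x_-)$, are polynomial functions of $s$. Define
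\[
y(s,r,t)=(1-rtN)(a_s+rx_-)+tx_++rt\,x_-x_+ .
\]
For all but finitely many $s$ we have $(a_s,x)\notin\{0,\frac13,\frac23,1\}$; call such $s$ {\it generic}. For generic $s$, the algebra $B_s=\gen{a_s,x}$ is $M_2(\ff)$, and all of its idempotents of rank $1$ are axes. Taking $a_s=E_{11}$, we see that the matrices $y(s,r,t)$ have trace $1$ and determinant $0$, and that they span $B_s$ as $r,t$ vary. In particular they are axes.

By Lemma~\ref{quad}, for an axis $y$ the solidity of the pair $y,b$ is expressed by polynomial equations in $y$. One of these fails at $y(0,0,0)=a$. So for $(s,r,t)$ in a Zariski dense subset of $\ff^3$, the element $y=y(s,r,t)$ is an axis and the pair $y,b$ is not solid. On this subset the polynomial $(y,b)$ takes only the values $\frac13$ and $\frac23$. It is therefore constant, equal to $(a,b)=\frac13$.

Hence $(\cdot,b)=\frac13\tr$ on $B_s$ for generic $s$. Since $B_s$ contains a cube, this contradicts Lemma~\ref{cube}.
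\end{proof}

\begin{thm}\label{dicho}
Let $A$ be a uniform PAA with $\gl+\gd=1$, with $\Rad A=0$, and with connected axial graph. Then $A$ is a mutation of an alternative algebra, or $\chi(A)$ is tetrahedral.
\end{thm}
\begin{proof}
We take the type to be $(1,0)$, and assume that $A$ is not alternative. By Proposition~\ref{solid}(ii) and Lemma~\ref{isol}, there is an isolated axis. If $a$ is isolated and $b$ is adjacent to $a$, then the pair $a,b$ is not solid, so $b$ is isolated. By connectedness no adjacent pair is solid. Thus
\begin{equation}\label{values}
\text{distinct axes $x,y$ satisfy $x\perp y$ or $(x,y)\in\{\tfrac13,\tfrac23\}$.}
\end{equation}
We must exclude the value $\frac23$. If it occurs, then there is a cube $K$, say with unit $e$.
\smallskip

{\bf Step 1.} {\it If an axis $x$ is orthogonal to $y\in K$, then $x=e-y$ or $x$ is orthogonal to all of $K$.}

Suppose $x\ne e-y$, so that $x\notin K$. On the span of $K$, the functional $(x,\cdot)$ is $\gt_y$-invariant and vanishes at $y$. So it equals $t\,(e-y,\cdot)$ for some $t\in\ff$, and takes the values $t,\frac13t,\frac23t$ on $K$. By \eqref{values} these cannot be three distinct nonzero values. Hence $t=0$. This step applies to every cube.
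\smallskip

{\bf Step 2.} {\it $e$ is the unit of $A$, and any two axes lie in a cube with unit $e$.}

Let $x\notin K$ be an axis which is not orthogonal to all of $K$. By Step 1 it is orthogonal to no point of $K$, so by Lemma~\ref{cube}, $(x,y)=\frac23$ for some $y\in K$. Then $x$ and $y$ lie in a cube $K_1$, say with unit $e_1$. The axis $e-y$ is orthogonal to $y$ but not to $x$. Step 1 for $K_1$ gives $e-y=e_1-y$, so $e_1=e$.

Thus each axis either lies in a cube with unit $e$, or annihilates $e$. If $x$ is of the first kind and $x'$ of the second, then $(x,x')=(xe,x')=(x,ex')=0$, so $x\perp x'$. By connectedness all axes are of the first kind. Hence $e$ is the unit of $A$, and $e-x$ is an axis for every axis $x$. By the primitivity of $e-x$,
\begin{equation}\label{A0}
A_0(x)=\ff(e-x).
\end{equation}
It follows that every cube has unit $e$, and that $x\perp y$ only for $y=e-x$. If $y\notin\{x,e-x\}$, then $(x,y)$ or $(x,e-y)$ equals $\frac23$. In all cases $x$ and $y$ lie in a common cube.
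\smallskip

{\bf Step 3.} {\it $A$ is alternative.}

Let $\ell$ be a line in a cube, let $B$ be its span, and let $a\ne b$ be in $\ell$. Then $A=B\oplus B^\perp$, and both summands are invariant under multiplication by $B$. By \eqref{A0}, $B^\perp\subseteq A_+(a)\oplus A_-(a)$. On $B^\perp$, the operator $P=L_a$ is the projection onto the first of these components. Sum the three conjugates of $L_b$ under $\gt_a$, and use \eqref{sum}. On $B^\perp$ we get
\[
3PL_bP+3(1-P)L_b(1-P)=L_{2e-a}=2-P .
\]
So $PL_bP=\frac13P$ and $(1-P)L_b(1-P)=\frac23(1-P)$. Expanding the last equation gives
\[
L_aL_b+L_bL_a=L_a+L_b-\tfrac23=L_{ab+ba},
\]
since $ab+ba=a+b-\frac23e$ in $M_2(\ff)$. The outer equality also holds on the associative algebra $B$. Since $\ell$ spans $B$, we have $L_xL_y+L_yL_x=L_{xy+yx}$ on $A$ for all $x,y\in B$. By Step 2 this holds for any two axes $x,y$, so $A$ is left alternative. By symmetry it is right alternative. This contradiction proves the theorem.
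\end{proof}

\section{The simple PAA's}\label{secSimple}

\begin{thm}\label{main}
The simple PAA's are precisely the mutations of the finitary matrix algebras and of the split octonion algebra, and the algebras $M_{\gl,\gd}(Y)/\Rad M_{\gl,\gd}(Y)$, where $Y$ is a symplectic space or a unitary space of rank $\ne2$.
\end{thm}
\begin{proof}
Finitary matrix algebras and the split octonions are simple, and are spanned by their idempotents of rank $1$. So their mutations are simple PAA's, by Remark~\ref{why}(ii). For the other algebras see Examples~\ref{exs}(ii) and Proposition~\ref{matsuo}(i).

Conversely, let $A$ be a simple PAA. By Theorem~\ref{span}(ii) we may take it to be uniform, say of type $(\gl,\gd)$. Then $\Rad A=0$, and the axial graph is connected by Lemma~\ref{conn}. If $\chi(A)$ is tetrahedral, we apply Proposition~\ref{matsuo} and Theorem~\ref{tetra}, with $X=\chi(A)$.

Otherwise, by Examples~\ref{exs}(i) and Theorem~\ref{dicho}, $A=B^{(\gl)}$ for a simple alternative algebra $B$. It has an idempotent $a$ with $aBa=\ff a$, and it is simple as a ring because $B^2=B$. By Kleinfeld's theorem \cite{Kl}, {\it a simple alternative ring which is not nil is associative, or is an octonion algebra over its center.} In the second case the center is $\ff$ because $aBa=\ff a$, and $B$ is split because $a\ne0,1$. In the first case, the Frobenius form pairs $aB=\ff a\oplus B_+(a)$ nondegenerately with $Ba=\ff a\oplus B_-(a)$, and $fu=(f,u)a$ for $f\in aB$, $u\in Ba$. Hence $u\otimes f\mapsto uf$ is a homomorphism from the finitary matrix algebra $Ba\otimes aB$ onto $BaB=B$. It is an isomorphism, since its domain is simple.
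\end{proof}

\begin{cor}\label{bound}
An $n$-generated uniform PAA satisfies $\dim A/\Rad A\le4^{n-1}$.
\end{cor}
\begin{proof}
By Theorem~\ref{frob}(iv) we may assume that $A$ is simple. If $\chi(A)$ is tetrahedral, apply Theorem~\ref{notone}. A finitary matrix algebra generated by $n$ idempotents $u_i\otimes f_i$ is spanned by the $n^2\le4^{n-1}$ elements $u_i\otimes f_j$. The octonions have dimension $8$, and need $n\ge3$ by Artin's theorem.
\end{proof}

\begin{examples}$ $
\begin{enumerate}\eroman
\item
For finite connected $Y$, the Gram matrix of $M_{\gl,\gd}(Y)$ is $I+\frac13(\gl+\gd)\Gamma$, where $\Gamma$ is the adjacency matrix of the collinearity graph. So $M_{\gl,\gd}(Y)$ is itself simple, apart from finitely many values of $\gl+\gd$. Nondegenerate forms give simple PAA's of dimension $\half(3^{2n}-1)$ with Miyamoto group $\mathrm{PSp}_{2n}(3)$, and of dimension $\frac13\,2^{n-1}(2^n-(-1)^n)$ with Miyamoto group $\mathrm{PGU}_n(2)$, $n\ge3$.
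\item
The families of Theorem~\ref{main} overlap: by Lemma~\ref{M2}(i), a single line $\ell$ gives $M_{1,0}(\ell)\cong M_2(\ff)$. However, the last families are needed even when $\gl+\gd=1$. In that case the Gram determinant for the affine plane $Y$ is $6\cdot(\frac23)^{15}\ne0$, so $A=M_{\gl,\gd}(Y)$ is simple of dimension $16$. It is not a mutation of $M_4(\ff)$, since $\dim A_+(a)=5$ rather than $3$. By Theorems~\ref{flex} and \ref{main} it is not flexible, in contrast with \cite[Theorem E]{RoSe2}.
\end{enumerate}
\end{examples}

\end{document}
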